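\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Newt}{Newt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\sC}{\mathcal C}
\newcommand{\sP}{\mathcal P}
\newcommand{\sU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\oq}{\tfrac1q}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Cartier algebras of arbitrary affine monoid algebras}
\author{Claude}
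\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35, Secondary 14M25, 20M25}

\begin{document}

\begin{abstract}
We determine the $p^{-e}$-linear maps on every affine monoid algebra, for every $e$, by finitely many linear inequalities and lattice conditions. Hering and Tucker did this for seminormal monoids and large $e$. We remove both hypotheses and answer their question about small $e$. As applications, we compute the test ideals of monomial ideals and classify the ideals fixed by the Cartier algebra on any affine toric variety. We also find, up to finitely many primes, all the ways in which membership of a monomial in the non-$F$-pure ideal can depend on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and a finitely generated $k$-algebra $R$, and write $q=p^e$ for $e\geq1$. Frobenius splittings, test ideals and non-$F$-pure ideals of $R$ are all defined through the modules $\Hom_R(F^e_*R,R)$. The purpose of this paper is to compute these modules, for all $e$, when $R=k[S]$ is the algebra of an arbitrary affine monoid. We then use the answer to find the test ideals of monomial ideals and all ideals fixed by the Cartier algebra.

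For normal $S$ the modules are described by Payne \cite{Payne}. Still in the normal case, Blickle \cite{BlickleToric} computes the test ideals of monomial ideals, and Hsiao, Schwede and Zhang \cite{HSZ} classify the ideals fixed by a toric map. The closest earlier work is that of Hering and Tucker \cite{HT}. Building on the study of seminormal monoids by Bruns, Li and R\"omer \cite{BLR}, they describe $\Hom_R(F^e_*R,R)$ when $S$ is seminormal and $q$ bounds the $p$-power torsion of certain finite groups \cite[Theorem 1.1]{HT}. They show that their criterion fails without the bound, and ask for a description for small $e$ \cite[Example 4.4, Question 4.5]{HT}.

Let $M=\Z S$, let $C\subseteq M_\R$ be the cone spanned by $S$, and let $\overline S=M\cap C$. We do not require $C$ to be pointed. Let $v_\rho$ run over the primitive generators of the extremal rays of the dual cone $C^\vee$. For a face $D$ of $C$ with linear span $\ang D$, put
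\[
D^*=C^\vee\cap D^\perp,\quad L_D=M\cap\ang D,\quad M_D=\Z(S\cap D),\quad G_D=L_D/M_D .
\]
The groups $G_D$ are finite. By a theorem of Katth\"an (Theorem \ref{thm:holes} below), the holes of $S$ lie in finitely many \emph{families}:
\begin{equation}\label{eq:holes}
\overline S\smallsetminus S=(H_1\cup\dots\cup H_r)\cap C,\qquad H_i=h_i+M_{D_i},
\end{equation}
where $h_i\in\overline S$ and the $D_i$ are proper faces of $C$, not necessarily distinct. We identify $F^e_*R$ with $R^{1/q}=k[\oq S]$. For $a\in\oq M$ define
\[
\pi_a\colon k[\oq M]\to k[M],\qquad
\pi_a(x^u)=\begin{cases}x^{a+u}&\text{if }a+u\in M,\\ 0&\text{otherwise.}\end{cases}
\]
Those $\pi_a$ that carry $R^{1/q}$ into $R$ form a $k$-basis of $\Hom_R(F^e_*R,R)$.

\begin{theorem}\label{thm:maps}
Let $S$ be any affine monoid, let $R=k[S]$, let $e\geq1$ and let $a\in\oq M$. Then $\pi_a\in\Hom_R(F^e_*R,R)$ if and only if both of the following hold.
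\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\ang{a,v_\rho}>-1$ for all $\rho$.
\item For each family $H_i$, at least one of the following is true:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ang{a,v_\rho}>\ang{h_i,v_\rho}$ for some $v_\rho\in D_i^*$;
\item $q(h_i-a)\in H_j$ for some $j$ with $D_i\subseteq D_j$.
\end{enumerate}
\end{enumerate}
Moreover, the sum of the images of all maps in $\Hom_R(F^e_*R,R)$ is the conductor of the extension $R\subseteq k[M\cap\oq S]$.
\end{theorem}

For seminormal $S$ the answer can be put in the language of \cite{HT}. A proper face $D$ is \emph{relatively unsaturated}, or a \emph{RUF}, if some element of $L_D\smallsetminus M_D$ lies in $M_E$ for every face $E\supsetneq D$. A face $D$ is a \emph{$p$-face} if $p$ divides $|G_D|$. The next theorem answers \cite[Question 4.5]{HT} in these terms.

\begin{theorem}\label{thm:seminormal}
Let $S$ be seminormal, let $e\geq1$ be arbitrary, and let $a\in\oq M$. Then $\pi_a\in\Hom_R(F^e_*R,R)$ if and only if both of the following hold.
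\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\ang{a,v_\rho}>-1$ for all $\rho$.
\item For each RUF $D$ that is not properly contained in a $p$-face:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $a\in\ang D$ and $D$ is not a $p$-face, then $a\in\oq M_D$;
\item if $a\in\ang D$ and $D$ is a $p$-face, then $a\notin L_D+\oq M_D$;
\item if $a\notin\ang D$, then $\ang{a,v_\rho}>0$ for some $v_\rho\in D^*$.
\end{enumerate}
\end{enumerate}
\end{theorem}

This differs from \cite[Theorem 1.1]{HT} only in the lattice appearing in (2)(b), and the two lattices agree for large $e$; see Remark \ref{rem:compare}.

The inequalities in Theorem \ref{thm:maps} involve neither $p$ nor $e$. Let $\Omega_S$ be the set of $a\in M_\R$ that satisfy condition (1) of that theorem and satisfy (2)(a) for every $i$. It is a finite union of open polyhedra, and it controls the test ideals of pairs.

\begin{theorem}\label{thm:pairs}
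Let $S$ be any affine monoid, let $\fa\subseteq R$ be a nonzero monomial ideal with Newton polyhedron $\Newt(\fa)$, and let $t\geq0$ be a real number. Then
\[
\tau(R,\fa^t)=\big\langle x^w\mid w\in M\cap(\Omega_S+t\Newt(\fa))\big\rangle .
\]
In particular, the monomials in $\tau(R,\fa^t)$ do not depend on $p$.
\end{theorem}

For normal $S$ this is Blickle's formula \cite[Theorem 3]{BlickleToric}. For $t=0$ it says that $\tau(R)$ is the conductor of the normalization, which is a special case of a theorem of Epstein and Schwede \cite{ES}.

In Section \ref{sec:fixed} we turn to the ideals fixed by the Cartier algebra $\sC$ of $R$. The largest of them is the non-$F$-pure ideal $\sigma(R)$. For seminormal $S$ they are radical, closed under intersection, and the same for all large $p$ \cite[Corollary 1.3, Theorem 5.2]{HT}. All three properties fail in general, already in dimension two. Theorem \ref{thm:fixed} classifies the $\sC$-fixed ideals for every $S$ and every $p$ by means of an explicit finite poset. It has the following consequences.

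\begin{corollary}\label{cor:fixed}
Let $S$ be an affine monoid and let $n$ be a positive integer annihilating every $G_D$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $\sC$-fixed ideals of $k[S]$ are monomial, and ordered by inclusion they form a finite distributive lattice. For $p\nmid n$, their sets of exponents depend only on $S$ and on the subgroup of $(\Z/n)^\times$ generated by $p$.
\item For each $w\in S$ there is a subset $W\subseteq(\Z/n)^\times$ such that, for all $p\nmid n$,
\begin{equation}\label{eq:W}
x^w\in\sigma(k[S])\iff\text{the class of some power of $p$ lies in $W$.}
\end{equation}
\item Conversely, for every $m\geq2$ and every subset $W\subseteq(\Z/m)^\times$, there are an affine monoid $S\subseteq\N^2$ and an element $w\in S$ such that \eqref{eq:W} holds for all $p\nmid m(m+1)$.
\end{enumerate}
\end{corollary}

Thus, among large primes, a monomial can lie in $\sigma(k[S])$ exactly when $p\equiv3\pmod4$, but never exactly when $p\equiv1\pmod 4$.

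\begin{example}\label{ex:umbrella}
Let $n\geq2$ and let $S$ be generated by $(n,0)$, $(0,1)$ and $(1,1)$, so that
\[
R=k[x_1^n,x_2,x_1x_2]\cong k[u,v,w]/(uv^n-w^n).
\]
The case $n=2$ is the Whitney umbrella. For $n\geq3$ the monoid is not seminormal. The families of holes are $(i,j)+\Z(n,0)$ for $0\leq j<i<n$. Suppose $p\nmid n$ and put $\fp=\ang{x_2,x_1x_2}$. We show in Section \ref{sec:dimtwo} that the nonzero $\sC$-fixed ideals are
\[
\fp^{n-1}+\big\langle x_1^{\,n-1-c}x_2^{\,n-2}\mid c\in Z\big\rangle ,
\]
where $Z$ runs over the subsets of $\{1,\dots,n-1\}$ that are stable under multiplication by $p$ modulo $n$. So $\tau(R)=\fp^{n-1}$ and $\sigma(R)=\fp^{n-2}$. For $n=3$ there are four nonzero fixed ideals if $p\equiv1\pmod3$, and two if $p\equiv2\pmod3$.
\end{example}

\section{Preliminaries}

\subsection{The Cartier algebra and its fixed ideals}
Let $R$ be a domain of finite type over $k$. Put $\sC_e=\Hom_R(R^{1/q},R)$. With $\sC_0=R$, composition makes $\sC=\bigoplus_{e\geq0}\sC_e$ a graded ring, the \emph{Cartier algebra} of $R$; see \cite{BlickleAlgebras,Schwede}. For $g\in R$ and an ideal $I\subseteq R$ we define ideals
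\[
\sC_e(g)=\{\phi(g^{1/q})\mid\phi\in\sC_e\},\qquad
\sC_e(I)=\sum_{g\in I}\sC_e(g),\qquad
\sC_+(I)=\sum_{e>0}\sC_e(I).
\]
Since $\sC_e$ is an $R^{1/q}$-module, it is enough to let $g$ run over generators of $I$. We write $\sC_+(g)$ for $\sC_+(gR)$. If $g\neq0$ then $\sC_e(g)\neq0$, because the finitely generated torsion-free module $R^{1/q}$ embeds in a free $R$-module. Composing maps gives
\begin{equation}\label{eq:compose}
\sC_e(\sC_f(I))\subseteq\sC_{e+f}(I).
\end{equation}

\begin{definition}
An ideal $I$ is \emph{$\sC$-fixed} if $\sC_+(I)=I$. The smallest nonzero $\sC$-fixed ideal is the \emph{test ideal} $\tau(R)$, and the largest $\sC$-fixed ideal is the \emph{non-$F$-pure ideal} $\sigma(R)$.
\end{definition}

A sum of fixed ideals is fixed. If $I$ is fixed, then applying $\sC_+$ repeatedly and using \eqref{eq:compose} shows that
\begin{equation}\label{eq:tail}
I=\sum_{e\geq e_0}\sC_e(I)\qquad\text{for every }e_0\geq1 .
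\end{equation}

\subsection{Test ideals of pairs}
Let $\fa\subseteq R$ be a nonzero ideal and let $t\geq0$. As in \cite{Schwede}, the (big) \emph{test ideal} $\tau(R,\fa^t)$ is the smallest nonzero ideal $J$ such that
\begin{equation}\label{eq:compatible}
\sC_e\big(\fa^{\lceil t(q-1)\rceil}J\big)\subseteq J\qquad\text{for all }e>0 .
\end{equation}
For monoid algebras, the existence of $\tau(R)$, $\sigma(R)$ and $\tau(R,\fa^t)$ will also follow from our proofs.

\section{Affine Monoid Algebras}

An \emph{affine monoid} is a finitely generated submonoid of a lattice. We keep the notation of the introduction. For a face $D$ of $C$, put
\[
S_D=S+M_D,\qquad
C_D=C+\ang D=\{y\in M_\R\mid\ang{y,v_\rho}\geq0\text{ for all }v_\rho\in D^*\}.
\]
Since $C\cap\ang D=D$, we have $S_D\cap L_D=M_D$. A point of $D$ lies in $\relint D$ exactly when every $v_\rho\notin D^*$ is positive on it.

Let $s_D$ be the sum of a finite generating set of the monoid $S\cap D$. Then $s_D\in\relint D$ and $M_D=(S\cap D)-\N s_D$. Hence
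\begin{equation}\label{eq:push}
\begin{aligned}
y\in S_D&\iff y+ms_D\in S\text{ for all integers }m\gg0,\\
y\in C_D&\iff y+ms_D\in C\text{ for all integers }m\gg0.
\end{aligned}
\end{equation}

We use one structural result from the literature.

\begin{theorem}[{Katth\"an \cite[Theorem 3.1]{Katthan}}]\label{thm:holes}
For every affine monoid $S$ there are finitely many elements $h_i\in\overline S$ and faces $D_i$ of $C$ such that \eqref{eq:holes} holds. If no $H_i$ can be omitted, the sets $H_i$ are uniquely determined by $S$.
\end{theorem}

Each $D_i$ is a proper face, because $M_C=M$ and $0$ is not a hole. The next lemma is essentially \cite[Corollary 3.2]{Katthan}; we include the short proof.

\begin{lemma}\label{lem:localize}
For every face $D$,
\[
S_D=(M\cap C_D)\smallsetminus\bigcup_{j\,:\,D\subseteq D_j}H_j .
\]
\end{lemma}

\begin{proof}
Clearly $S_D\subseteq M\cap C_D$. Let $y\in M\cap C_D$. By \eqref{eq:push} and \eqref{eq:holes}, we have $y\in S_D$ if and only if $y+ms_D$ lies in no $H_j$ for $m\gg0$. If $D\subseteq D_j$, then $s_D\in M_{D_j}$, so $y+ms_D\in H_j$ if and only if $y\in H_j$. If $D\not\subseteq D_j$, then $s_D\notin\ang{D_j}$, so $y+ms_D\in H_j$ for at most one $m$.
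\end{proof}

Fix an integer $\ell\geq1$ with $\ell>\ang{h_j,v_\rho}$ for all $j$ and all $v_\rho\in D_j^*$.

\begin{lemma}\label{lem:deep}
If $y\in S_D$ and $\ang{y,v_\rho}\geq\ell$ for all $v_\rho\notin D^*$, then $y\in S$.
\end{lemma}

\begin{proof}
Every $v_\rho$ is nonnegative on $y$, so $y\in\overline S$. Suppose $y\in H_j$. Then $D\not\subseteq D_j$ by Lemma \ref{lem:localize}, so there is some $v_\rho\in D_j^*\smallsetminus D^*$. For this vector $\ang{y,v_\rho}=\ang{h_j,v_\rho}<\ell$, a contradiction.
\end{proof}

The monoid $S$ is \emph{seminormal} if $M_D\cap\relint D\subseteq S$ for every face $D$. The following facts are taken from \cite[Proposition 3.4, Lemma 3.7]{HT}. That paper also counts $C$ itself as a RUF, which makes no difference to any statement here.

\begin{lemma}\label{lem:RUF}
Let $S$ be seminormal.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $w\in\overline S\smallsetminus S$, then $w\in D\smallsetminus M_D$ for some RUF $D$.
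\item Every maximal $p$-face is a RUF.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The face $D$ with $w\in\relint D$ satisfies $w\in D\smallsetminus M_D$. A face that is maximal with this last property is a RUF.

(2) Let $D$ be a maximal $p$-face, and choose $y\in L_D\smallsetminus M_D$ with $py\in M_D$. For $E\supsetneq D$ the group $G_E$ has no $p$-torsion, so $y\in M_E$.
\end{proof}

\section{The homomorphisms from \texorpdfstring{$F^e_*R$}{F*R} to \texorpdfstring{$R$}{R}}

\subsection{The monomial basis}
Call $a\in\oq M$ \emph{admissible} (for the given $q$) if
\[
(a+\oq S)\cap M\subseteq S .
\]
Equivalently, $\pi_a(R^{1/q})\subseteq R$. The following is standard; see \cite[Section 4]{Payne} and \cite[Lemma 4.2]{HT}.

\begin{lemma}\label{lem:basis}
The maps $\pi_a$ with $a$ admissible form a $k$-basis of $\sC_e$.
\end{lemma}

\begin{proof}
If $u$ runs over representatives of $\oq M/M$, the $x^u$ form a basis of $k[\oq M]$ over $k[M]$, with dual basis $\pi_{-u}$. Since $x^w\pi_a=\pi_{a+w}$ for $w\in M$, the $\pi_a$ form a $k$-basis of $\Hom_{k[M]}(k[\oq M],k[M])$. By localization, $\sC_e$ is the subspace of maps carrying $R^{1/q}$ into $R$. The nonzero values of the various $\pi_a$ on a given monomial are distinct monomials. So a linear combination lies in $\sC_e$ if and only if each $\pi_a$ occurring in it does.
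\end{proof}

\begin{lemma}\label{lem:key}
Let $a$ be admissible and let $D$ be a face. If $h\in M\smallsetminus S_D$, then $q(h-a)\in M\smallsetminus S_D$.
\end{lemma}

\begin{proof}
Suppose $q(h-a)\in S_D$. By \eqref{eq:push} we have $q(h+ms_D-a)\in S$ for $m\gg0$. Then $h+ms_D\in(a+\oq S)\cap M\subseteq S$, so $h\in S_D$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Condition (2)(a) says that $q(h_i-a)\notin C_{D_i}$. So by Lemma \ref{lem:localize}, condition (2) is equivalent to
\begin{equation}\label{eq:two}
q(h_i-a)\notin S_{D_i}\qquad\text{for all }i .
\end{equation}

Suppose that $a$ is admissible. Lemma \ref{lem:localize} gives $h_i\notin S_{D_i}$, so \eqref{eq:two} follows from Lemma \ref{lem:key}. To prove (1), let $D$ be the facet $C\cap v_\rho^\perp$. By Lemma \ref{lem:localize}, the set $M\smallsetminus S_D$ consists of the lattice points where $v_\rho$ is negative and of the families $H_j$ with $D_j=D$. On each of these families $v_\rho$ is constant. Hence $v_\rho$ attains a maximum $f$ on $M\smallsetminus S_D$, say at $h$, and $f\geq-1$ because $v_\rho$ is primitive. Lemma \ref{lem:key} gives $q(f-\ang{a,v_\rho})\leq f$. Therefore
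\[
\ang{a,v_\rho}\geq\frac{q-1}{q}\,f>-1 .
\]

Conversely, assume (1) and \eqref{eq:two}. Let $u\in\oq S$ be such that $w=a+u\in M$. By (1), each integer $\ang{w,v_\rho}$ exceeds $-1$, so $w\in\overline S$. If $w\notin S$, then $w\in H_i$ for some $i$, and
\[
q(h_i-a)=qu+q(h_i-w)\in S+M_{D_i}=S_{D_i}.
\]
This contradicts \eqref{eq:two}. So $w\in S$, and $a$ is admissible.

By Lemma \ref{lem:basis}, the sum of the images is spanned by the $x^w$ with $w=a+u\in M$, where $a$ is admissible and $u\in\oq S$. Such a $w$ is itself admissible, since $w+\oq S\subseteq a+\oq S$. Conversely, if $w\in M$ is admissible, then $x^w=\pi_w(1)$ lies in an image. Finally, $w\in M$ is admissible if and only if $w+(M\cap\oq S)\subseteq S$, that is, if and only if $x^w$ lies in the conductor of $R\subseteq k[M\cap\oq S]$. This conductor is a monomial ideal, so the last assertion follows.
\end{proof}

\subsection{The seminormal case}
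The argument below follows the outline of the proof of \cite[Theorem 1.1]{HT}. The new ingredient is \eqref{eq:group}, which holds for every $q$.

\begin{proof}[Proof of Theorem \ref{thm:seminormal}]
Suppose that $a$ is admissible. Then (1) holds by Theorem \ref{thm:maps}.

Let $D$ be any face with $a\in\ang D$, so that $qa\in L_D$. If $h\in L_D\smallsetminus M_D$, then $h\notin S_D$, and Lemma \ref{lem:key} gives $qh-qa\notin M_D$. In other words,
\begin{equation}\label{eq:group}
qa+M_D\notin q\,(G_D\smallsetminus\{0\}).
\end{equation}
If $D$ is not a $p$-face, multiplication by $q$ is bijective on $G_D$, so \eqref{eq:group} says that $qa\in M_D$. If $D$ is a $p$-face, multiplication by $q$ has a nonzero kernel, so $q(G_D\smallsetminus\{0\})=qG_D$, and \eqref{eq:group} says that $qa\notin qL_D+M_D$. This proves (2)(a) and (2)(b), for all faces $D$.

For (2)(c), let $D$ be a RUF not properly contained in a $p$-face. Suppose that $a\notin\ang D$ and that $\ang{a,v_\rho}\leq0$ for all $v_\rho\in D^*$. Choose $h\in L_D\smallsetminus M_D$ lying in $M_E$ for all faces $E\supsetneq D$, and put
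\[
y=q(h-a)+ms_D\qquad\text{with }m\gg0 .
\]
Then $\ang{y,v_\rho}\geq0$ for $v_\rho\in D^*$, and $\ang{y,v_\rho}>0$ for $v_\rho\notin D^*$. So $y\in\relint E$ for a face $E\supseteq D$. It follows that $a\in\ang E$. Hence $E\neq D$, and $E$ is not a $p$-face. By the previous paragraph $qa\in M_E$, and so $y\in M_E\cap\relint E\subseteq S$. Thus $q(h-a)\in S_D$ although $h\notin S_D$, contradicting Lemma \ref{lem:key}.

Conversely, assume (1) and (2). Let $u\in\oq S$ be such that $w=a+u\in M$. By (1), $w\in\overline S$. Suppose $w$ lies on a RUF $D$ that is not properly contained in a $p$-face. For $v_\rho\in D^*$ we have $\ang{a,v_\rho}=-\ang{u,v_\rho}\leq0$, so $a\in\ang D$ by (2)(c). Then $qu\in S\cap\ang D\subseteq M_D$, and therefore $a=w-u\in L_D+\oq M_D$. By (2)(b), $D$ is not a $p$-face. By (2)(a), $qw=qa+qu\in M_D$, and hence $w\in M_D$.

In particular, by Lemma \ref{lem:RUF}(2), $w$ lies on no maximal $p$-face, and so on no $p$-face at all. The previous paragraph therefore applies to every RUF containing $w$. Lemma \ref{lem:RUF}(1) now gives $w\in S$.
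\end{proof}

\begin{remark}\label{rem:compare}
Let $\widetilde M_D\subseteq L_D$ be the preimage of the prime-to-$p$ part of $G_D$. In place of (2)(b), Hering and Tucker require $a\notin\oq\widetilde M_D$. We have $qL_D+M_D=\widetilde M_D$ exactly when $q$ annihilates the $p$-part of $G_D$. So Theorem \ref{thm:seminormal} recovers their criterion as soon as this holds for the maximal $p$-faces.
\end{remark}

\begin{example}
Let $S$ be generated by $(4,0),(0,1),(1,1),(2,1),(3,1)$, and let $q=2$, as in \cite[Example 4.4]{HT}. The only RUF is the horizontal ray $D$. It is a $2$-face, and $L_D+\frac12M_D=\Z\times\{0\}$. Hence $a=(a_1,a_2)\in\frac12\Z^2$ is admissible if and only if $a_1>-1$ and either $a_2>0$, or $a_2=0$ and $a_1\notin\Z$. This excludes the point $(1,0)$, at which the criterion for large $e$ fails.
\end{example}

\subsection{Computation of the test ideals of monomial ideals}
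We first give an intrinsic description of the open set $\Omega_S$. It is clear from the defining inequalities that $\Omega_S+C=\Omega_S$.

\begin{lemma}\label{lem:Omega}
We have $\Omega_S=\{z\in M_\R\mid(z+C)\cap M\subseteq S\}$. If $z\in\Omega_S$ and $a\in\oq M$ is admissible, then $a+\oq z\in\Omega_S$.
\end{lemma}

\begin{proof}
A lattice point of $\Omega_S$ lies in $C$ and in no $H_i$, so it lies in $S$. As $\Omega_S+C=\Omega_S$, this gives one inclusion. Now suppose $(z+C)\cap M\subseteq S$. By \eqref{eq:push}, $(z+C_D)\cap M\subseteq S_D$ for every face $D$. So $h-z\notin C_D$ whenever $h\in M\smallsetminus S_D$. Taking $D=C\cap v_\rho^\perp$ and $\ang{h,v_\rho}=-1$ gives condition (1) of Theorem \ref{thm:maps} for $z$. Taking $D=D_i$ and $h=h_i$ gives (2)(a).

For the second statement, let $w\in(a+\oq z+C)\cap M$. Then $q(w-a)\in(z+C)\cap M\subseteq S$. Since $a$ is admissible, $w\in S$.
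\end{proof}

The argument for the next lemma comes from \cite[Lemma 5.1]{HT}.

\begin{lemma}\label{lem:monomial}
If the exponents occurring in $g\in R$ are pairwise incongruent modulo $qM$, then $\sC_e(g)$ is a monomial ideal. Every $\sC$-fixed ideal is monomial.
\end{lemma}

\begin{proof}
Each $\pi_a$ kills all but at most one term of $g^{1/q}$, so the first claim follows from Lemma \ref{lem:basis}. For a given $g$ the hypothesis holds for all large $e$. The second claim follows by applying this to finitely many generators and using \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $x^{b_1},\dots,x^{b_m}$ generate $\fa$, and let $Q\subseteq C$ be the convex hull of the $b_i$. Then $\Newt(\fa)=Q+C$, so $\Omega_S+t\Newt(\fa)=\Omega_S+tQ$. This set is nonempty, stable under adding $C$, and contained in $\Omega_S$. Its lattice points are therefore the exponents of a nonzero monomial ideal $J\subseteq R$.

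We check that $J$ satisfies \eqref{eq:compatible}. Let $x^u\in J$ and $x^s\in\fa^{\lceil t(q-1)\rceil}$. Then $s\in t(q-1)Q+C$, so $u+s=z+y$ with $z\in\Omega_S$ and $y\in tqQ$. For admissible $a$, Lemma \ref{lem:Omega} gives
\[
a+\oq(u+s)=(a+\oq z)+\oq y\in\Omega_S+tQ .
\]
Thus $\pi_a(x^{(u+s)/q})\in J$, and \eqref{eq:compatible} follows from Lemma \ref{lem:basis}.

Now let $J'$ be any nonzero ideal satisfying \eqref{eq:compatible}. Take $0\neq g\in J'$, take $q$ so large that the exponents of $g$ are incongruent modulo $qM$, and take a monomial $x^s\in\fa^{\lceil t(q-1)\rceil}$. By Lemma \ref{lem:monomial}, the nonzero ideal $\sC_e(x^sg)\subseteq J'$ is monomial. So $J'$ contains a monomial $x^u$.

Let $x^w\in J$. Write $w=z+\sum t_ib_i$ with $z\in\Omega_S$, $t_i\geq0$ and $\sum t_i=t$. For each $e$ put
\[
s_e=\sum_i\lceil qt_i\rceil b_i,\qquad a_e=w-\oq(u+s_e)\in\oq M .
\]
Then $x^{s_e}\in\fa^{\lceil t(q-1)\rceil}$, and $a_e\to z$ as $e\to\infty$. Since $\Omega_S$ is open, $a_e\in\Omega_S$ for large $e$, and then $a_e$ is admissible by Theorem \ref{thm:maps}. Hence $x^w=\pi_{a_e}(x^{(u+s_e)/q})\in J'$. This proves $J\subseteq J'$.
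\end{proof}

\section{Fixed ideals of affine monoid algebras}\label{sec:fixed}

\subsection{The classification}
Let $G_D'\subseteq G_D$ be the subgroup of elements of order prime to $p$, and form the disjoint union over all faces
\[
\Gamma=\bigsqcup_{D}G_D' .
\]
Multiplication by $p$ permutes this finite set, so $p^jT$ makes sense for $T\subseteq\Gamma$ and $j\in\Z$. Define $\gamma\colon\overline S\to\Gamma$ as follows. If $d\in M\cap\relint D$, then $\gamma(d)\in G_D'$ is the prime-to-$p$ component of the class $d+M_D\in G_D$. For $T\subseteq\Gamma$ put
\[
J_T=\big\langle x^w\mid w\in S,\ w+\gamma^{-1}(T)\subseteq S\big\rangle .
\]
The condition on $w$ is preserved by adding elements of $S$, so it describes all monomials of $J_T$. If $T\subseteq T'$, then $J_{T'}\subseteq J_T$.

\begin{definition}
The \emph{type} of $u\in S$ is the subset
\[
T(u)=\bigsqcup_D\{y+M_D\in G_D'\mid u+y\in S_D\}\subseteq\Gamma .
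\]
We call $u$ \emph{recurrent} if $x^u\in J_{T(u)}$. For $T\subseteq\Gamma$ write $[T]=\{p^jT\mid j\in\Z\}$ for its orbit, and put
\[
I_{[T]}=\sum_{j\in\Z}J_{p^jT},\qquad
\sP=\{[T(u)]\mid u\in S\text{ is recurrent}\}.
\]
We order $\sP$ by setting $[T]\leq[T']$ if $p^jT\subseteq T'$ for some $j$.
\end{definition}

Comparing cardinalities shows that $\leq$ is antisymmetric, so $\sP$ is a finite poset.

\begin{theorem}\label{thm:fixed}
Let $S$ be any affine monoid and let $R=k[S]$. The map
\[
\sU\longmapsto I_\sU=\sum_{[T]\in\sU}I_{[T]}
\]
is an isomorphism from the poset of upward closed subsets of $\sP$ to the poset of $\sC$-fixed ideals of $R$, both ordered by inclusion. In particular,
\[
\tau(R)=J_\Gamma\qquad\text{and}\qquad\sigma(R)=\sum_{[T]\in\sP}I_{[T]} .
\]
\end{theorem}

The proof rests on three lemmas. The first shows that the ideals $\sC_e(x^u)$ are eventually periodic in $e$.

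\begin{lemma}\label{lem:periodic}
Let $u\in S$. Suppose that $q\geq\ell$, that $q>\ang{u,v_\rho}$ for all $\rho$, and that $q$ annihilates the $p$-part of every $G_D$. Then
\[
\sC_e(x^u)=J_{p^{-e}T(u)} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basis}, $\sC_e(x^u)$ is spanned by the $x^w$, with $w\in M$, for which $a=w-\oq u$ is admissible. For $d\in M$ we have $w+d\in a+\oq S$ if and only if $u+qd\in S$. So $a$ is admissible if and only if $w+Y\subseteq S$, where
\[
Y=\{d\in M\mid u+qd\in S\}.
\]
This forces $w\in S$, as $0\in Y$. It remains to show that $Y=\gamma^{-1}(p^{-e}T(u))$.

If $d\in Y$, then $\ang{d,v_\rho}\geq-\oq\ang{u,v_\rho}>-1$ for all $\rho$. Hence $Y\subseteq\overline S$. Now let $d\in M\cap\relint D$. For $v_\rho\notin D^*$ we have $\ang{u+qd,v_\rho}\geq q\geq\ell$. By Lemma \ref{lem:deep}, $d\in Y$ if and only if $u+qd\in S_D$. The class of $qd$ in $G_D$ is $q\gamma(d)$, because $q$ annihilates the $p$-part. So $d\in Y$ if and only if $q\gamma(d)\in T(u)$.
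\end{proof}

\begin{lemma}\label{lem:type}
If $x^w\in J_T$, then $T\subseteq T(w)$.
\end{lemma}

\begin{proof}
Let $y+M_D\in T\cap G_D'$. For $m\gg0$ the point $d=y+ms_D$ lies in $\relint D$, and $\gamma(d)=y+M_D$. Hence $w+d\in S$, and so $w+y\in S_D$.
\end{proof}

We will often use that a monomial lies in a sum of monomial ideals only if it lies in one of them.

\begin{lemma}\label{lem:recurrent}
Let $u,w\in S$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The element $u$ is recurrent if and only if $x^u\in\sC_+(x^u)$.
\item If $u$ is recurrent, then $\sC_+(x^u)=I_{[T(u)]}$, and this ideal is $\sC$-fixed.
\item If $u$ and $w$ are recurrent, then $x^w\in I_{[T(u)]}$ if and only if $[T(u)]\leq[T(w)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $e$ is large and $p^e$ acts trivially on $\Gamma$, then $\sC_e(x^u)=J_{T(u)}$ by Lemma \ref{lem:periodic}. So $x^u\in\sC_+(x^u)$ when $u$ is recurrent. Conversely, suppose $x^u\in\sC_+(x^u)$. The ideals $\sC_e(x^u)$ are monomial, so $x^u\in\sC_f(x^u)$ for some $f>0$. Then \eqref{eq:compose} gives
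\begin{equation}\label{eq:increase}
\sC_e(x^u)\subseteq\sC_{e+f}(x^u)\qquad\text{for all }e>0 .
\end{equation}
Hence $x^u\in\sC_{mf}(x^u)$ for all $m\geq1$. For suitable $m$ this ideal is $J_{T(u)}$.

(2) By \eqref{eq:increase}, $\sC_+(x^u)=\sum_{e\geq e_0}\sC_e(x^u)$ for every $e_0\geq 1$. For large $e_0$, Lemma \ref{lem:periodic} identifies this sum with $I_{[T(u)]}$. The inclusion $\sC_+(\sC_+(x^u))\subseteq\sC_+(x^u)$ follows from \eqref{eq:compose}. The reverse inclusion holds because $x^u\in\sC_+(x^u)$.

(3) If $x^w\in I_{[T(u)]}$, then $x^w\in J_{p^jT(u)}$ for some $j$, and $p^jT(u)\subseteq T(w)$ by Lemma \ref{lem:type}. Conversely, if $p^jT(u)\subseteq T(w)$, then $x^w\in J_{T(w)}\subseteq J_{p^jT(u)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $\sU\subseteq\sP$ be upward closed. The ideal $I_\sU$ is fixed by Lemma \ref{lem:recurrent}(2). By Lemma \ref{lem:recurrent}(3), a recurrent element $w$ satisfies $x^w\in I_\sU$ if and only if $[T(w)]\in\sU$. Hence $I_\sU\subseteq I_{\sU'}$ if and only if $\sU\subseteq\sU'$.

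It remains to prove surjectivity. Let $I$ be fixed, and put
\[
\sU=\{[T(u)]\mid u\text{ is recurrent and }x^u\in I\}.
\]
For $u$ as in this definition, $I_{[T(u)]}=\sC_+(x^u)\subseteq I$. So $I_\sU\subseteq I$, and $\sU$ is upward closed by Lemma \ref{lem:recurrent}(3).

By Lemma \ref{lem:monomial}, $I$ has monomial generators $x^{u_1},\dots,x^{u_m}$. Since $I=\sum_j\sC_+(x^{u_j})$, there is a map $\theta$ from $\{1,\dots,m\}$ to itself with $x^{u_i}\in\sC_+(x^{u_{\theta(i)}})$ for all $i$. By \eqref{eq:compose}, the same then holds with $\theta$ replaced by $\theta^c$, for any $c\geq1$. Given $i$, choose $c\geq1$ such that $j=\theta^c(i)$ is a periodic point of $\theta$. Then $x^{u_j}\in\sC_+(x^{u_j})$, so $u_j$ is recurrent, and
\[
x^{u_i}\in\sC_+(x^{u_j})=I_{[T(u_j)]}\subseteq I_\sU .
\]
Thus $I=I_\sU$.

The largest upward closed set is $\sP$, which gives the formula for $\sigma(R)$. The ideal $J_\Gamma$ is the conductor of the finite birational extension $R\subseteq k[\overline S]$, so it is nonzero. By Lemma \ref{lem:type} its exponents have type $\Gamma$, and so they are recurrent. Hence $[\Gamma]$ is the greatest element of $\sP$, and $\{[\Gamma]\}$ is the smallest nonempty upward closed set. This gives the formula for $\tau(R)$.
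\end{proof}

\begin{remark}
Finding $\sP$ is a finite task. We have $T(u)\subseteq T(u+s)$ for $u,s\in S$. Together with Lemma \ref{lem:type}, this shows that $T\subseteq\Gamma$ is the type of a recurrent element if and only if, in a given finite set of monomial generators of $J_T$, some exponent has type $T$.
\end{remark}

\subsection{Dimension two and the dependence on \texorpdfstring{$p$}{p}}\label{sec:dimtwo}
All the examples in this subsection have $\overline S=\N^2$. The horizontal ray $D$ has $G_D=\Z/N$ for some $N$ prime to $p$, and the other three faces have trivial groups. Every type contains the zero class of every face. We therefore identify a type with a subset $X\subseteq\Z/N$ containing $0$. With this convention, and writing $\bar i$ for the class of $i$ modulo $N$,
\begin{equation}\label{eq:dimtwo}
\gamma^{-1}(X)=\{(i,0)\in\N^2\mid\bar i\in X\}\cup\{(i,j)\in\N^2\mid j>0\}.
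\end{equation}

\begin{proof}[Verification of Example \ref{ex:umbrella}]
Here $N=n$, and $(i,j)\in\N^2$ lies in $S$ exactly when the least nonnegative residue of $i$ modulo $n$ is at most $j$. The ideal $\fp^m$ is spanned by the monomials of $R$ with $j\geq m$. Let $u=(i,j)\in S$.

If $j<n-2$, then $u+(d,1)\notin S$ for some $d\geq0$. By \eqref{eq:dimtwo}, $x^u$ lies in no $J_X$. If $j\geq n-1$, then $u$ has type $\Z/n$ and $x^u$ lies in every $J_X$. If $j=n-2$, then the holes in the row of $u$ are the points whose first coordinate is congruent to $-1$. So $u$ has type $X_c=(\Z/n)\smallsetminus\{c\}$, where $c=-1-\bar i\neq0$, and $x^u\in J_X$ if and only if $X\subseteq X_c$. In particular $u$ is recurrent.

Hence $J_{\Z/n}=\fp^{n-1}$, and $J_{X_c}=\fp^{n-1}+\ang{x_1^{\,n-1-c}x_2^{\,n-2}}$ for $1\leq c\leq n-1$. Since $pX_c=X_{pc}$, the poset $\sP$ consists of its greatest element and an antichain indexed by the orbits of $p$ on $(\Z/n)\smallsetminus\{0\}$. Theorem \ref{thm:fixed} gives the stated list.
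\end{proof}

\begin{example}\label{ex:family}
Let $A$ and $B$ be proper subsets of $\Z/N$ containing $0$, and suppose $p\nmid N$. Let $S$ consist of the $(i,j)\in\N^2$ satisfying one of the following:
\begin{itemize}
\item $j=0$ and $\bar i=0$;
\item $j=1$, $i\geq N$ and $\bar i\in A$;
\item $j=2$, and $i\geq N$ or $\bar i\in B$;
\item $j\geq3$.
\end{itemize}
Each row is stable under adding $(N,0)$. The sum of two elements with $j=1$ has first coordinate at least $2N$, and any other sum of two elements with $j>0$ has $j\geq3$. So $S$ is a monoid. It is finitely generated because $k[x_1^N,x_2^2]\subseteq k[S]\subseteq k[x_1,x_2]$. It contains $(0,2)$, $(0,3)$ and $(1,3)$, so it is of the kind considered in this subsection.

We apply \eqref{eq:dimtwo} to $u=(i,j)\in S$. If $j=0$, then $u$ is not recurrent, since $A\neq\Z/N$. If $j=1$, then $u$ has type $A-\bar i$, and it is recurrent because $i\geq N$. If $j\geq2$, then $u$ has type $\Z/N$. So the types of recurrent elements are $\Z/N$ and the translates $A-\alpha$ with $\alpha\in A$.

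The monomial $x_2^2$ lies in $J_X$ if and only if $X\subseteq B$, as one sees by adding to $(0,2)$ the points $(i,0)$ with $0\leq i<N$ and $\bar i\in X$. In particular $x_2^2\notin\tau(R)$, and Theorem \ref{thm:fixed} gives
\begin{equation}\label{eq:family}
x_2^2\in\sigma(R)\iff p^j(A-\alpha)\subseteq B\text{ for some }j\in\Z\text{ and }\alpha\in A .
\end{equation}
\end{example}

\begin{example}
In Example \ref{ex:family} take $N=4$, $A=\{0,1\}$, $B=\{0,1,3\}$ and $p\equiv1\pmod4$. Then $\sP$ consists of the incomparable types $\{0,1\}$ and $\{0,3\}$ and the greatest element. By Theorem \ref{thm:fixed}, the ideals $J_{\{0,1\}}$ and $J_{\{0,3\}}$ are fixed, and the largest fixed ideal contained in both is $\tau(R)$. Both contain $x_2^2$, which is not in $\tau(R)$. So their intersection is not fixed.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
(1) The upward closed subsets of a finite poset form a finite distributive lattice, so the first claim follows from Theorem \ref{thm:fixed}. If $p\nmid n$, then $G_D'=G_D$ for all $D$. Hence $\Gamma$, $\gamma$, the types, the exponents of the ideals $J_T$, and the recurrent elements do not depend on $p$. The prime enters Theorem \ref{thm:fixed} only through the orbits $[T]$, and these depend only on the subgroup of $(\Z/n)^\times$ generated by $p$.

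(2) Using the data common to all $p\nmid n$, let $W$ be the set of $c\in(\Z/n)^\times$ such that $x^w\in J_{cT(u)}$ for some recurrent $u$. The formula for $\sigma(R)$ in Theorem \ref{thm:fixed} gives \eqref{eq:W}.

(3) Put $N=m(m+1)$ and identify $\Z/N$ with $\Z/m\times\Z/(m+1)$. Apply Example \ref{ex:family} to
\[
A=\{(0,0),(1,0),(0,1)\},\qquad
B=\big(W\times\{0\}\big)\cup\big(\{0\}\times\Z/(m+1)\big).
\]
Both sets contain $0$, and neither contains $(1,1)$. If $\alpha\in A$ is nonzero, then $A-\alpha$ contains $(1,-1)$ or $(-1,1)$. Every unit multiple of these elements has two nonzero coordinates, so $p^j(A-\alpha)\not\subseteq B$ for all $j$. For $\alpha=0$, we have $p^jA\subseteq B$ if and only if the class of $p^j$ modulo $m$ lies in $W$. By \eqref{eq:family}, the monomial $x^w=x_2^2$ satisfies \eqref{eq:W}.
\end{proof}

\end{document}
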